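\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Dynamical comparison via first entry times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geffen, Hua and Kranz proved that the Deaconu--Renault groupoid of a minimal surjective local homeomorphism of a finite-dimensional compact metrizable space has dynamical comparison.
We give a short proof of their theorem directly from the definitions.
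For a non-injective map, we sort points by the time at which they first enter a suitable open set, and then apply one colouring of an open cover.
Partial actions, amenability and small boundaries are not needed.
For a homeomorphism, we write down the required open sets using Birkhoff sums.
The same method shows that, in the non-injective case, the associated $C^*$-algebra is a UCT Kirchberg algebra whatever the dimension of the space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Dynamical comparison} asks that a closed set can be moved piecewise and disjointly into an open set whenever every invariant probability measure gives the open set more mass.
It was studied for minimal homeomorphisms by Buck \cite{Buck}, for group actions by Kerr \cite{Kerr}, and for \'etale groupoids by Ma \cite{Ma}.
Its applications range from the classification of $C^*$-algebras to Matui's AH-conjecture, which Li \cite{Li} proved for minimal ample groupoids with comparison.

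In the \emph{stably finite} regime, where invariant measures exist, Naryshkin \cite{Nar} established comparison for minimal actions of finitely generated groups of polynomial growth.
In the \emph{purely infinite} regime there are no invariant measures, and the task is to move the whole space into an arbitrary non-empty open set.
The paradoxical towers of Gardella--Geffen--Kranz--Naryshkin \cite{GGKN} accomplish this for minimal amenable actions of many non-amenable groups.
Local homeomorphisms give examples in both regimes, and the aim of this paper is an elementary proof of the following result of Geffen--Hua--Kranz \cite[Theorem~A]{GHK}.

\begin{alphthm}[Theorem~\ref{thm-main}]\label{thmA}
Suppose that $X$ is a compact metrizable space with $\dim(X)<\infty$ and that $T\colon X\to X$ is a minimal surjective local homeomorphism.
Then its Deaconu--Renault groupoid $G_T$ has dynamical comparison.
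\end{alphthm}

The proof in \cite{GHK} quotes the case of homeomorphisms from the literature.
In the remaining case it passes to a power of $T$ with large fibers, embeds an amenable partial action of a free group, and applies paradoxical towers.
The part of the groupoid missed by the partial action is handled by a thin boundary property, obtained from a general position argument.
More recently, Liu--Ma--Wu \cite{LMW} proved comparison for minimal amenable $\sigma$-compact ample groupoids with compact unit space, using clopen matchings and the type semigroup; see also Elek--Tim\'ar \cite{ET}.
This gives another proof of Theorem~\ref{thmA} when $\dim(X)=0$.

We use none of these results.
For non-injective maps, all of the dynamics is in the following statement, which has no hypothesis on the dimension.

\begin{alphthm}[Theorem~\ref{thm-family}]\label{thmB}
Let $T$ be a minimal, surjective, non-injective local homeomorphism of a compact metrizable space $X$.
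Every non-empty open set contains pairwise disjoint open sets $V_1,\dotsc,V_N$ such that
\[X=T^{n_1}(V_1)\cup\dotsb\cup T^{n_N}(V_N)\]
for some integers $n_1,\dotsc,n_N\geq 0$.
\end{alphthm}

Here is the idea.
Since $T$ is not injective, we can arrange that the given open set $U$ is disjoint from the closure of a non-empty open set $W$ with $T(\overline W)\subset T(U)$.
A backward orbit that is about to step into $\overline W$ can step into $U$ instead.
Every point therefore has a backward orbit which avoids $\overline W$ and visits $U$ with bounded gaps.
Sorting the points of $U$ by the time at which their forward orbit first reaches $\overline W$ then gives arbitrarily many disjoint groups of open sets, each of which covers $W$ under suitable powers of $T$.
Finitely many forward images of $W$ cover $X$, and we assign one group to each image.

Theorem~\ref{thmB} does not require $T^{n_i}$ to be injective on $V_i$, and this is why no boundaries have to be controlled.
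Injectivity is restored in Section~\ref{sec-dim} by colouring a single open cover, which is our only use of finite dimension.
Homeomorphisms are treated from scratch in Section~\ref{sec-homeo}.

For the $C^*$-algebra the colouring can be omitted.
Carlsen--Thomsen \cite{CT} and \cite[Corollary~C]{GHK} obtain the following conclusion when $\dim(X)<\infty$.

\begin{alphcor}[Theorem~\ref{thm-Kirchberg}]\label{corC}
If $T$ is a minimal, surjective, non-injective local homeomorphism of any compact metrizable space, then $C^*_r(G_T)$ is a UCT Kirchberg algebra.
\end{alphcor}

This answers the $C^*$-algebraic part of the question in \cite{GHK} about spaces of infinite dimension.
We do not decide whether Theorem~\ref{thmA} itself extends to such spaces, and we do not reprove the thin boundary theorem of \cite{GHK}.

Several of our ingredients have a history.
Producing disjoint copies of a set from a branching point is familiar from graph algebras \cite{KPR} and from Katsura's contracting topological graphs \cite{Kat}, although we need neither loops nor contracting sets.
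The conclusion of Theorem~\ref{thmB} is an instance of Ma and Wu's subequivalence by open $s$-sections, recalled in \cite[Section~2]{LMW}.
The colouring lemma is due to Ostrand \cite{Ost}, and giving each colour its own target set is a device also used in \cite[Lemma~5.2]{GHK}.
For minimal homeomorphisms the result is due to Naryshkin \cite{Nar} (see also \cite[Section~4.3]{Gar}).
The use of uniform estimates on Birkhoff sums in that setting goes back at least to Glasner--Weiss \cite{GW} and Buck \cite{Buck}.

\section{Dynamical comparison and Deaconu--Renault groupoids}\label{sec-prelim}

In this section we fix notation and record the one consequence of minimality that we use.
Throughout the paper, $X$ is a non-empty compact metrizable space and $T\colon X\to X$ is a surjective local homeomorphism.
In particular, every power of $T$ is an open map.

\begin{defi}
The \emph{Deaconu--Renault groupoid} of $T$ is
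\[G_T\coloneqq\{(x,n-m,y)\mid x,y\in X,\ n,m\geq 0,\ T^n(x)=T^m(y)\}.\]
Its unit space is identified with $X$, and its structure maps are $r(x,k,y)=x$, $s(x,k,y)=y$ and $(x,k,y)(y,l,z)=(x,k+l,z)$.
Its topology is generated by the sets
\[\{(x,n-m,y)\mid x\in U,\ y\in V,\ T^n(x)=T^m(y)\}\]
with $U,V\subset X$ open and $n,m\geq0$.
We call $T$ \emph{minimal} if $G_T$ is minimal, that is, if $\emptyset$ and $X$ are the only open sets $Y$ with $T^{-1}(Y)=Y$.
\end{defi}

An \emph{open bisection} is an open subset of $G_T$ on which $r$ and $s$ are injective.
If $Q\subset X$ is open and $T^n$ is injective on $Q$, then
\[B(Q,n)\coloneqq\{(y,n,T^n(y))\mid y\in Q\}\]
is an open bisection with source $T^n(Q)$ and range $Q$.
These sets and their inverses are the only bisections we need.

\begin{defi}
For $A\subset X$ closed and $U\subset X$ open, we write $A\prec U$ if there are finitely many open bisections whose sources cover $A$ and whose ranges are pairwise disjoint subsets of $U$.
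A Borel probability measure $\mu$ on $X$ is \emph{$G_T$-invariant} if $\mu(s(B))=\mu(r(B))$ for every open bisection $B$.
For minimal $T$, the groupoid $G_T$ has \emph{dynamical comparison} if $A\prec U$ whenever $A$ is closed, $U$ is open and non-empty, and $\mu(A)<\mu(U)$ for all $G_T$-invariant $\mu$.
\end{defi}

The following lemma is well known; compare \cite[Section~4]{DS}.

\begin{lemma}\label{lem-forward}
If $T$ is minimal and $W\subset X$ is open and non-empty, then there is $M\geq1$ with $X=\bigcup_{m=1}^M T^m(W)$.
\end{lemma}

\begin{proof}
The open set $O\coloneqq\bigcup_{m\geq1}T^m(W)$ satisfies $O\subset T^{-1}(O)$.
So the open sets $T^{-n}(O)$ increase with $n$, and their union $Y$ satisfies $T^{-1}(Y)=Y$.
By minimality and compactness, $T^{-n}(O)=X$ for some $n$.
Since $T$ is surjective, $O=X$, and compactness provides $M$.
\end{proof}

\section{Covering families from first entry times}\label{sec-family}

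This section contains the proof of Theorem~\ref{thmB}.
We first give a name to the sets it produces.

\begin{defi}
A \emph{covering family} in an open set $U\subset X$ is a finite family of pairs $(V_i,n_i)$, where the $V_i$ are pairwise disjoint open subsets of $U$, the $n_i$ are non-negative integers, and $X=\bigcup_i T^{n_i}(V_i)$.
\end{defi}

It may help to keep in mind the shift on $\{0,1\}^{\mathbb N}$ with the cylinders $U=[0]$ and $W=[1]$.
There, the sets $V_k$ defined below are the cylinders $[0^k1]$.

\begin{theorem}\label{thm-family}
If $T$ is minimal and not injective, then every non-empty open set $U\subset X$ contains a covering family.
\end{theorem}

\begin{proof}
Fix $a\neq b$ with $T(a)=T(b)$.
By Lemma~\ref{lem-forward}, we have $a\in T^p(U)$ for some $p$.
A covering family $(V_i,n_i)_i$ in $T^p(U)$ gives the covering family $(U\cap T^{-p}(V_i),\,n_i+p)_i$ in $U$.
We may therefore assume that $a\in U$ and, after shrinking $U$, that $b\notin\overline U$.
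Then $T^{-1}(T(U))\setminus\overline U$ is an open neighbourhood of $b$, so there is an open set $W\ni b$ with
\begin{equation}\label{eq-W}
\overline W\cap U=\emptyset\qquad\text{and}\qquad T(\overline W)\subset T(U).
\end{equation}
By Lemma~\ref{lem-forward} and the inclusion $T(W)\subset T(U)$, there is $M\geq1$ with
\begin{equation}\label{eq-M}
X=\bigcup_{m=1}^M T^m(W)=\bigcup_{m=1}^M T^m(U).
\end{equation}
For $k\geq1$ and $x\in X$, put
\[E_k\coloneqq\{y\in U\mid T^j(y)\notin\overline W\text{ for }0\leq j<k\},\qquad
K(x)\coloneqq\{k\geq1\mid x\in T^k(E_k)\}.\]

We claim that \emph{$K(x)$ meets every block of $M$ consecutive positive integers.}
Let $m\geq1$ be least with $x\in T^m(U)$, and write $x=T^m(y)$ with $y\in U$.
By \eqref{eq-M}, we have $m\leq M$.
Suppose that $T^j(y)\in\overline W$ for some $0\leq j<m$.
Then \eqref{eq-W} gives $j\geq1$ and $T^{j+1}(y)\in T(U)$, whence $x\in T^{m-j}(U)$, contrary to the choice of $m$.
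Thus $y\in E_m$, and we have shown that $K(x)$ meets $\{1,\dotsc,M\}$ for every $x\in X$.

Now let $k\in K(x)$, say $x=T^k(y)$ with $y\in E_k$.
Applying the previous paragraph to $y$, we get $y=T^m(z)$ with $1\leq m\leq M$ and $z\in E_m$.
Then $z\in E_{k+m}$, so $k+m\in K(x)$.
Hence each element of $K(x)$ is followed by another at distance at most $M$, and the claim follows.

Finally, define
\[V_k\coloneqq E_k\cap T^{-k}(W),\qquad n_k\coloneqq k+\lceil k/M\rceil,\qquad k=1,\dotsc,M^2.\]
The $V_k$ are open subsets of $U$.
They are pairwise disjoint, because the forward orbit of a point of $V_k$ first enters $\overline W$ at time $k$.
Given $x\in X$, use \eqref{eq-M} to write $x=T^m(w)$ with $w\in W$ and $1\leq m\leq M$.
By the claim, there is $k\in K(w)$ with $(m-1)M<k\leq mM$.
Then $w\in T^k(V_k)$ and $n_k=k+m$, so $x\in T^{n_k}(V_k)$.
\end{proof}

\section{Bisections from finite covering dimension}\label{sec-dim}

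We now turn covering families into bisections, which settles the non-injective case.
Recall that $\dim(X)\leq d$ means that every finite open cover has a finite open refinement in which no point lies in more than $d+1$ sets.
We include the standard proof of the coloured form of this condition \cite{Ost}.

\begin{lemma}\label{lem-colour}
If $\dim(X)\leq d$, then every open cover of $X$ is refined by a finite open cover $\mathcal P=\mathcal P_0\sqcup\dotsb\sqcup\mathcal P_d$ in which each $\mathcal P_c$ consists of pairwise disjoint sets.
\end{lemma}

\begin{proof}
Take a finite open refinement $(O_i)_{i\in I}$ in which no point lies in more than $d+1$ sets, and continuous functions $\rho_i\geq0$ with $O_i=\{\rho_i>0\}$.
For non-empty $S\subset I$, consider the open set
\[P_S\coloneqq\Big\{x\in\bigcap_{i\in S}O_i\ \Big|\ \rho_i(x)>\rho_j(x)\text{ for all }i\in S,\ j\in I\setminus S\Big\}.\]
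Each $x$ lies in $P_S$ for $S=\{i\mid x\in O_i\}$, and this $S$ has at most $d+1$ elements.
If $S\neq S'$ have the same size, pick $i\in S\setminus S'$ and $j\in S'\setminus S$.
Then $\rho_i>\rho_j$ on $P_S$ and $\rho_j>\rho_i$ on $P_{S'}$, so these two sets are disjoint.
Let $\mathcal P_c$ consist of the non-empty $P_S$ with $|S|=c+1$, discarding repetitions.
\end{proof}

\begin{prop}\label{prop-noninj}
If $T$ is minimal and not injective and $d\coloneqq\dim(X)<\infty$, then $X\prec U$ for every non-empty open set $U\subset X$.
\end{prop}

\begin{proof}
The space $X$ has no isolated points, since otherwise Lemma~\ref{lem-forward} would make $X$ finite and the surjection $T$ injective.
So $U$ contains pairwise disjoint non-empty open sets $U_0,\dotsc,U_d$.
By Theorem~\ref{thm-family}, each $U_c$ contains a covering family $\mathcal F_c$.

Let $x\in X$.
For each $c$, there is $(V,n)\in\mathcal F_c$ with $x\in T^n(V)$, and $T^n$ maps some open subset of $V$ homeomorphically onto an open neighbourhood of $x$.
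Let $O_x$ be the intersection of these $d+1$ neighbourhoods.
Apply Lemma~\ref{lem-colour} to the cover $(O_x)_{x\in X}$.
Each $P\in\mathcal P_c$ lies in some $O_x$, so there are $(V_P,n_P)\in\mathcal F_c$ and an open set $Q_P\subset V_P$ which $T^{n_P}$ maps homeomorphically onto $P$.

The bisections $B(Q_P,n_P)$ have sources $P$, which cover $X$, and ranges $Q_P\subset U$.
Suppose that $y\in Q_P\cap Q_{P'}$.
Since the $U_c$ are disjoint, $P$ and $P'$ belong to the same $\mathcal P_c$.
Since the sets in $\mathcal F_c$ are disjoint, $(V_P,n_P)=(V_{P'},n_{P'})$.
Hence $T^{n_P}(y)\in P\cap P'$, which forces $P=P'$.
So the ranges are pairwise disjoint.
\end{proof}

\section{Global homeomorphisms}\label{sec-homeo}

In this section we treat homeomorphisms, for which neither minimality nor finite dimension is needed, and then conclude the proof of Theorem~\ref{thmA}.
For a function $\varphi$ on $X$, write $S_n\varphi\coloneqq\sum_{j=0}^{n-1}\varphi\circ T^j$, with $S_0\varphi=0$.
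The first step is a standard averaging argument.

\begin{lemma}\label{lem-coboundary}
Let $A\subset X$ be closed and $U\subset X$ open, with $\mu(A)<\mu(U)$ for every $T$-invariant Borel probability measure $\mu$.
Then there are continuous functions $g,h\colon X\to[0,\infty)$ such that $g\leq 1_U$ and
\[g+h\circ T-h>1_A\quad\text{at every point of }X.\]
\end{lemma}

\begin{proof}
Choose continuous functions $f_n,g_n\colon X\to[0,1]$ with $f_n\searrow1_A$ and $g_n\nearrow1_U$ pointwise, and put $\varphi_n\coloneqq g_n-f_n$.
We claim that $S_n\varphi_n>0$ on $X$ for some $n\geq1$.
Otherwise, pick $x_n$ with $S_n\varphi_n(x_n)\leq0$, and let $\mu$ be a weak$^*$ cluster point of the measures $\frac1n\sum_{j=0}^{n-1}\delta_{T^j(x_n)}$.
Then $\mu$ is $T$-invariant, and $\int\varphi_k\,d\mu\leq0$ for all $k$ because $\varphi_k\leq\varphi_n$ for $n\geq k$.
Letting $k\to\infty$ gives $\mu(U)\leq\mu(A)$, a contradiction.

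Fix such an $n$.
Set $g\coloneqq g_n$ and $h\coloneqq C+\frac1n\sum_{k=0}^{n-1}S_k\varphi_n$, where the constant $C$ is large enough that $h\geq0$.
Telescoping gives $h\circ T-h=\frac1nS_n\varphi_n-\varphi_n$, and so
\[g+h\circ T-h=f_n+\tfrac1nS_n\varphi_n>1_A.\qedhere\]
\end{proof}

The next proof imitates a first-in, first-out queue along each orbit, with $g$ as the service available at each step and $h$ as the backlog.

\begin{prop}\label{prop-homeo}
If $T$ is a homeomorphism and $A,U$ are as in Lemma~\ref{lem-coboundary}, then $A\prec U$.
\end{prop}

\begin{proof}
Take $g,h$ from Lemma~\ref{lem-coboundary}, and let $F\coloneqq g+h\circ T-h$.
Thus $F>0$ on $X$ and $F>1$ on $A$.
For $n\geq0$, the continuous functions $q_n\coloneqq S_ng-h$ satisfy
\begin{equation}\label{eq-q}
q_{n+1}=q_n+g\circ T^n\qquad\text{and}\qquad q_{n+1}=q_n\circ T+F.
\end{equation}
We have $q_0\leq0$, while the second identity gives $q_n\geq n\min F-\max h\to\infty$.
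Define open sets
\[P_n\coloneqq\{x\in T^{-n}(U)\mid q_n(T(x))<0<q_{n+1}(x)\},\qquad n\geq0.\]

These sets cover $A$.
Indeed, for $x\in A$ there is $n$ with $q_n(x)\leq0<q_{n+1}(x)$.
The first identity in \eqref{eq-q} gives $0<q_{n+1}(x)\leq g(T^n(x))\leq1$, and in particular $T^n(x)\in U$.
The second gives $q_n(T(x))=q_{n+1}(x)-F(x)<0$.
Hence $x\in P_n$.

The sets $T^n(P_n)\subset U$ are pairwise disjoint.
Indeed, for $y\in X$ the numbers $t_n\coloneqq q_n(T^{1-n}(y))$ increase with $n$, by the second identity in \eqref{eq-q}.
If $y\in T^n(P_n)$, then $t_n<0<t_{n+1}$, and this holds for at most one $n$.

By compactness, finitely many $P_n$ cover $A$, and the corresponding bisections $B(P_n,n)^{-1}$ witness $A\prec U$.
\end{proof}

\begin{theorem}\label{thm-main}
If $T$ is minimal and $\dim(X)<\infty$, then $G_T$ has dynamical comparison.
If moreover $T$ is not injective, then there is no $G_T$-invariant Borel probability measure.
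\end{theorem}

\begin{proof}
Suppose that $T$ is injective, and hence a homeomorphism.
Every open bisection is then a disjoint union over $k\in\Z$ of sets $\{(y,k,T^k(y))\mid y\in Q_k\}$ with $Q_k$ open.
So every $T$-invariant probability measure is $G_T$-invariant, and Proposition~\ref{prop-homeo} gives comparison.

Suppose that $T$ is not injective.
Proposition~\ref{prop-noninj} gives $X\prec U$, and hence $A\prec U$, for all closed $A$ and all non-empty open $U$.
A $G_T$-invariant probability measure would therefore give mass one to every non-empty open set, which is impossible as $X$ has at least two points.
\end{proof}

\section{Pure infiniteness in arbitrary dimension}\label{sec-Cstar}

This section proves Corollary~\ref{corC} and plays no role in Theorem~\ref{thmA}.
For positive elements $a,b$ of a $C^*$-algebra, write $b\precsim a$ if $w_n^*aw_n\to b$ for some sequence $(w_n)$.
We use two known facts.
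First, if $G$ is a locally compact Hausdorff \'etale groupoid whose units with trivial isotropy are dense in $G^{(0)}$, then for each non-zero positive $a\in C^*_r(G)$ there is a non-zero positive $f\in C_0(G^{(0)})$ with $f\precsim a$ \cite[Lemma~3.2]{BCS}.
Second, a unital $C^*$-algebra other than $\mathbb C$ is simple and purely infinite if $1\precsim a$ for every non-zero positive element $a$; see \cite[Section~4.1]{Ror}.

\begin{theorem}\label{thm-Kirchberg}
If $T$ is minimal and not injective, then $C^*_r(G_T)$ is a UCT Kirchberg algebra.
\end{theorem}

\begin{proof}
Let $p>q\geq0$.
If $T^p=T^q$ on a non-empty open set $V$, then $T^{p-q}$ is the identity on $T^q(V)$ and on all its forward images.
By Lemma~\ref{lem-forward} it is then the identity on $X$, although $T$ is not injective.
So each closed set $\{T^p=T^q\}$ is nowhere dense, and Baire's theorem shows that the units with trivial isotropy are dense.
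By the two facts above, simplicity and pure infiniteness follow once we show that $1\precsim f$ for every non-zero positive $f\in C(X)$.

Use Theorem~\ref{thm-family} to choose a covering family $(V_i,n_i)_i$ in $\{f>0\}$, and choose continuous functions $\psi_i\geq0$ with $V_i=\{\psi_i>0\}$.
Let $u_n\in C_c(G_T)$ be the indicator function of the compact open set $\{(y,n,T^n(y))\mid y\in X\}$.
The range map is injective on this set, so for $\psi\in C(X)$ the element $u_n^*\psi u_n$ is the function $x\mapsto\sum_{T^n(y)=x}\psi(y)$ in $C(X)$.
Put $v\coloneqq\sum_i\psi_iu_{n_i}$.
Since $\psi_i\psi_j=0$ for $i\neq j$, we get $v^*fv\in C(X)$ and
\[(v^*fv)(x)=\sum_i\ \sum_{T^{n_i}(y)=x}f(y)\psi_i(y)^2>0\qquad\text{for all }x\in X.\]
Thus $v^*fv$ is invertible, and $1\precsim f$.

Finally, $G_T$ is second countable and Hausdorff, and it is amenable by \cite[Lemma~3.5]{SW}.
The reduced $C^*$-algebra of such an \'etale groupoid is separable and nuclear \cite{ADR} and satisfies the UCT \cite{Tu}.
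\end{proof}

\end{document}
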